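\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sV}{\mathcal{V}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}
\renewcommand{\theta}{\vartheta}

\begin{document}

\title{Sheaves and decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classification of decidable locally finite varieties depends on knowing which discriminator varieties are decidable, that is, on the first-order theory of sheaves of simple algebras over Boolean spaces. So far this has been determined only for special kinds of stalks. We give criteria that apply to arbitrary stalks. If every infinite quantifier-free indiscernible sequence in a stalk is indiscernible, then the variety is decidable as soon as its equational theory is. If this fails for a sequence indexed by the integers, then the variety is hereditarily undecidable. This solves the problem whenever the stalks are quantifier-free stable or have bounded arity. For distributive-lattice-ordered algebras we obtain a complete answer: a locally finite variety of finite signature is decidable if, and only if, it is a finitely generated discriminator variety.
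\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
One of the oldest uses of a sheaf representation is to reduce first-order questions about an algebra to questions about its stalks and its base space. Gehrke and van Gool \cite{GvG} characterized the representations that come from distributive lattices of commuting congruences. In particular, they obtained a soft sheaf representation for every algebra with the compact intersection property in an arithmetical variety \cite[Cor.~3.12]{GvG}. Such representations are at their best in \emph{discriminator varieties}, where the base space is Boolean and the non-trivial stalks are simple.

The theory of decidable varieties hinges on this case. McKenzie and Valeriote \cite{MV}, extending work of Burris and McKenzie \cite{BM}, proved that a decidable locally finite variety is the product of a strongly abelian variety, an affine variety and a discriminator variety. The possible strongly abelian factors are known, and the affine factor amounts to the modules over a finite ring. The question of \emph{which locally finite discriminator varieties are decidable} was left open, and it is the subject of this paper.

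Werner \cite{Werner,BW} showed that finitely generated discriminator varieties are decidable, while Rubin \cite{Rubin} showed that monadic algebras are not. Burris, McKenzie and Valeriote \cite{BMV} and Willard \cite{W93,W94} found homogeneity conditions on the stalks that imply decidability. Complete answers are known when the stalks are obtained by adding a discriminator to unary algebras \cite{BMV,W93}, to lattices \cite{W94}, or to all the members of a variety \cite{VW}. Each of these results rests on an analysis of the particular stalks involved.

Our main contribution is to replace this analysis by a single property of \emph{indiscernible sequences}. The main result (Theorem~\ref{thm:main}) says: \emph{if every infinite quantifier-free indiscernible sequence in a stalk is indiscernible, then the variety is decidable provided that its equational theory is; if some quantifier-free indiscernible sequence indexed by $\ZZ$ is not indiscernible, then the variety is hereditarily undecidable.} The two cases are exhaustive when no quantifier-free formula has the order property (Corollary~\ref{cor:stable}). They are also exhaustive when the stalks have bounded arity (Theorem~\ref{thm:arity}), which includes every universal class of structures in a finite relational signature. We do not know whether they are always exhaustive, so the problem is not closed in full generality; Remark~\ref{rem:gap} describes what remains.

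Our main application is to the algebras studied in \cite[Sec.~5]{GvG}: \emph{a locally finite variety of distributive-lattice-ordered algebras, with finitely many operations of any kind, is decidable if, and only if, it is a finitely generated discriminator variety} (Theorem~\ref{thm:DL}).

We borrow several ideas. Coding finite structures in the germs at a limit point goes back to \cite{Rubin,BM}, and the use of Rabin's theorem for bounded stalks to \cite{Werner}. The relations $\approx_N$ of Section~\ref{sec:main} are finitary, quantifier-free versions of Lascar strong types, and Lemma~\ref{lem:ladder} uses the end-homogeneous sequences of partition calculus.

Section~\ref{sec:prelim} collects the background on sheaves and indiscernibles. Section~\ref{sec:main} proves the main theorem, and Section~\ref{sec:arity} treats stalks of bounded arity. Section~\ref{sec:applications} contains the applications.

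\section{Sheaves over Boolean spaces}\label{sec:prelim}
All algebras are non-empty and all signatures are finite. A class of algebras is \emph{decidable} if its first-order theory is. It is \emph{hereditarily undecidable} if every class containing it is undecidable.

Throughout, $\sV$ is a locally finite \emph{discriminator variety}. Thus there is a term $t$ such that $\sV$ is generated by the class $\sK$ of those of its members in which
\[
t(x,y,z)=\begin{cases} z & \text{if } x=y,\\ x & \text{if } x\neq y.\end{cases}
\]
The class $\sK$ consists of the simple and the one-element members of $\sV$, and it is axiomatized by universal sentences. We write $\beta(n)$ for the size of the free algebra of $\sV$ on $n$ generators. The quantifier-free type of an $n$-tuple is determined by a congruence of this free algebra. Hence there are only finitely many such types, and each is expressed by a single quantifier-free formula.

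A \emph{$\sK$-sheaf} is a sheaf $\sA$ of algebras over a Boolean space whose stalks $\sA_x$ lie in $\sK$ and whose \'etale space is Hausdorff. The last condition says that the equalizer $\|s=s'\|$ of two sections is closed, as well as open, in their common domain. We write $\Gamma\sA$ for the algebra of global sections. A \emph{subsheaf} is an open subset of the \'etale space that meets each stalk in a subalgebra; it is again a $\sK$-sheaf.

\begin{theorem}[Bulman-Fleming, Keimel and Werner]\label{thm:rep}
Up to isomorphism, the members of $\sV$ are the algebras $\Gamma\sA$, where $\sA$ is a $\sK$-sheaf. For a countable algebra, the base space may be taken to be second countable.
\end{theorem}
\begin{proof}
See \cite[Thm.~IV.9.4]{BS}. The topology of the base space used there is generated by the sets $\|a=b\|$ and their complements.
\end{proof}

We need two further facts about $\sK$-sheaves. Both are essentially known, and we prove them in the form in which they will be used.

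\begin{lemma}\label{lem:patch}
Let $\sA$ be a $\sK$-sheaf over a second countable space, $\sD$ a subsheaf, $\bar s$ a tuple of sections of $\sA$ over an open set $U$, and $\phi$ an existential formula. Let $W$ be the set of $x\in U$ such that $\sA_x\models\phi(\bar s(x),\bar b)$ for some $\bar b$ in $\sD_x$. Then $W$ is open, and there are sections $\bar u$ of $\sD$ over $W$ such that $\sA_x\models\phi(\bar s(x),\bar u(x))$ for all $x\in W$.
\end{lemma}
\begin{proof}
At a point of $W$, extend $\bar b$ and the witnesses for the quantifiers of $\phi$ to local sections. Since equalizers are clopen, the quantifier-free part of $\phi$ remains true on a clopen neighborhood. Countably many such neighborhoods cover $W$. Make them disjoint and patch the sections.
\end{proof}

\begin{proposition}\label{prop:rabin}
There is an algorithm that takes a number $n$, a list of the members of $\sK$ with at most $n$ elements, and a sentence $\sigma$, and decides whether $\Gamma\sA\models\sigma$ for some $\sK$-sheaf $\sA$ over a second countable space whose stalks have at most $n$ elements.
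\end{proposition}
\begin{proof}
A second countable Boolean space $X$ is the space of branches of a subtree $T$ of the binary tree that has no leaves. Label each node of $T$ with the empty set or with a member of $\sK$ whose universe lies in $\{1,\dots,n\}$. Require that a non-empty label be a subalgebra of all labels further along the tree, and that every branch carry a non-empty label. This defines a $\sK$-sheaf, whose \'etale space is open in $X\times\{1,\dots,n\}$ and whose stalk at $x$ is the eventual label along $x$.

Every $\sK$-sheaf $\sA$ over $X$ with stalks of size at most $n$ arises in this way. Indeed, let $X_v$ be the set of branches through $v$. Recursively choose a set $\Lambda_v$ of sections over $X_v$, as large as possible, with the following properties: it is empty or a subalgebra, its distinct members differ at every point, and it contains the restrictions of the sections chosen at the parent of $v$. Along a branch $x$ the size of $\Lambda_v$ stabilizes, say at $v_0$. The finite stalk $\sA_x$ extends to such an algebra of sections near $x$, and on a smaller neighborhood this algebra contains the restriction of $\Lambda_{v_0}$. By maximality, the eventual size is therefore $|\sA_x|$. Now number the elements of the $\Lambda_v$ compatibly with restriction.

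By compactness, a global section is given by a finite set of pairwise incomparable nodes that meets every branch, together with an element of the label of each of these nodes. Equality of sections and the graphs of the operations are expressible in monadic second-order logic. So the existence of a labelled tree with $\Gamma\sA\models\sigma$ is a monadic second-order sentence about the binary tree, computable from the input. Rabin's theorem \cite{Rabin} decides it.
\end{proof}

Let $(\bar a_i)_{i\in I}$ be a sequence of $m$-tuples in an algebra $B$, indexed by a finite or infinite linear order. It is \emph{indiscernible} in $B$ if, for every $k$, all tuples $(\bar a_{i_1},\dots,\bar a_{i_k})$ with $i_1<\dots<i_k$ satisfy the same formulas in $B$. It is \emph{qf-indiscernible} if this holds for quantifier-free formulas. By Ramsey's theorem, for all $m$ and $N$ there is a number $R(m,N)$ such that every sequence of $R(m,N)$ $m$-tuples in a member of $\sK$ has a qf-indiscernible subsequence of length $N$.

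\begin{definition}
The class $\sK$ is \emph{tame} if, in each of its members, every infinite qf-indiscernible sequence is indiscernible. It is \emph{weakly tame} if this holds for sequences indexed by $\ZZ$.
\end{definition}

For example, $\sK$ is tame if the theory of each of its members has quantifier elimination.

\begin{lemma}\label{lem:finitary}
Suppose that $\sK$ is tame. For every formula $\phi(\bar x,\bar x')$ there is $N$ such that, on any qf-indiscernible sequence of length at least $N$ in a member of $\sK$, the formula $\phi$ has the same truth value for all increasing pairs.
\end{lemma}
\begin{proof}
Otherwise, an ultraproduct of longer and longer counterexamples gives an infinite qf-indiscernible sequence in a member of $\sK$ that is not indiscernible.
\end{proof}

\section{Sheaves and indiscernibles}\label{sec:main}
We begin with undecidability. It is caused by the possibility of singling out any one of many tuples in a stalk by passing to an extension.

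\begin{definition}
The class $\sK$ \emph{has markers} if there is a formula $\psi(\bar x)$ with the following property. For every $n$ there are $A\in\sK$, tuples $\bar a_0,\dots,\bar a_n$ in $A$, and extensions $B_0,\dots,B_n\in\sK$ of $A$ such that
\[
B_j\models\psi(\bar a_i)\iff i=j.
\]
\end{definition}

\begin{lemma}\label{lem:markers}
The class $\sK$ has markers if, and only if, it is not weakly tame.
\end{lemma}
\begin{proof}
($\Rightarrow$) By Ramsey's theorem we may assume that the sequence $\bar a_0,\dots,\bar a_n$ is qf-indiscernible. Take $B_j$ with $j$ in the middle and let $n$ grow. Compactness gives a qf-indiscernible sequence indexed by $\ZZ$, in a member of $\sK$, in which exactly one term satisfies $\psi$.

($\Leftarrow$) Let $(\bar c_i)_{i\in\ZZ}$ be qf-indiscernible in $B\in\sK$, and suppose that $\phi$ is not constant on its increasing $k$-tuples. Any two $k$-element sets of indices are linked by exchanging one element at a time. So there is a set $W$ of $k+1$ indices on whose $k$-element subsets $\phi$ is not constant. Let $\psi(\bar x_0,\dots,\bar x_k)$ say that $\phi$ is not constant on the increasing $k$-tuples from $\bar x_0,\dots,\bar x_k$. By Ramsey's theorem there are infinite sets of indices $L$ below $W$ and $L'$ above $W$ on each of which $\phi$ is constant.

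Given $n$, take $n+1$ consecutive blocks of $k+1$ indices. Let $\bar a_i$ be the concatenation of the tuples in the $i$th block, and let $A$ be the subalgebra that the $\bar a_i$ generate. For each $j$, choose an increasing map that sends the blocks before the $j$th into $L$, the $j$th block onto $W$, and the later blocks into $L'$. By qf-indiscernibility it induces an embedding $A\to B$. The image of $\bar a_i$ satisfies $\psi$ exactly when $i=j$.
\end{proof}

\begin{proposition}\label{prop:undec}
If $\sK$ has markers, then $\sV$ is hereditarily undecidable.
\end{proposition}
\begin{proof}
It suffices to interpret all finite graphs in members of $\sV$ by fixed formulas, with parameters \cite[Sec.~V.5]{BS}. Let $G$ be a graph on $\{1,\dots,n\}$, where $n\geq1$, and choose $A$, $\bar a_i$ and $B_j$ for $0\leq i,j\leq n$ as in the definition of markers.

A \emph{column} for an edge $e$ is the one-point compactification of a countably infinite discrete set whose points are colored with the two ends of $e$, each color being used infinitely often. Form the disjoint union of countably infinitely many columns for each edge and of one further countable discrete set, in which each of the colors $0,\dots,n$ is used infinitely often. Let $X$ be the one-point compactification of this union, with new point $\infty$. The isolated points of $X$ are the colored points.

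Put the algebra $B_j$ at each point of color $j$, and the algebra $A$ at all other points. Let $P$ be the set of locally constant functions in the product of these algebras. It is a subalgebra of the product, so $P\in\sV$. We interpret $G$ in $P$, with the constant tuple $\bar a_0$ as parameter.

1. Since $A$ has at least two elements, every clopen set has the form $\|a=b\|$ with $a,b\in P$. Moreover $\|a=b\|\subseteq\|c=d\|$ if, and only if, $t(a,b,c)=t(a,b,d)$. So we may quantify over clopen sets, and over isolated points, which are the atoms among them. For an isolated point $x$, evaluation maps $P$ onto the algebra at $x$, and its kernel is definable from $x$. Hence, for a tuple $\bar s$ in $P$, the set
\[
S(\bar s):=\{x \text{ isolated}\mid \psi(\bar s(x)) \text{ holds in the algebra at } x\}
\]
is uniformly definable. Call a set of isolated points \emph{rough} if it is not the set of isolated points of any clopen set.

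2. The set $S(\bar a_0)$ consists of the points of color $0$. If a clopen set $N$ does not contain $\infty$, then $S(\bar a_0)\cap N$ is finite, and so is not rough. If $\infty\in N$, then $S(\bar a_0)\cap N$ is rough, because a clopen set with infinitely many points of color $0$ contains $\infty$, and hence contains points of color $1$. Thus `$\infty\in N$' is definable.

3. Let $c(\bar s):=\{j\mid B_j\models\psi(\bar s(\infty))\}$. Near $\infty$ the tuple $\bar s$ is constant, and there $S(\bar s)$ consists of the points whose color lies in $c(\bar s)$. Every color occurs in every neighborhood of $\infty$. Therefore $c(\bar s)\subseteq c(\bar s')$ if, and only if, $S(\bar s)\cap N\subseteq S(\bar s')$ for some clopen $N$ containing $\infty$. In the same way, $c(\bar s)=\emptyset$ is definable. Since $c(\bar a_j)=\{j\}$, the minimal non-empty values of $c$ are exactly the singletons. So the tuples with $c(\bar s)\in\{\{1\},\dots,\{n\}\}$ form a definable set, on which equality of the values of $c$ is definable. This interprets the vertices of $G$.

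4. Let $c(\bar s)=\{j\}$ and $c(\bar s')=\{j'\}$, where $j$ and $j'$ are distinct vertices. We claim that they are adjacent if, and only if, every clopen neighborhood $N$ of $\infty$ contains a clopen set $M$ such that all isolated points of $M$ lie in $S(\bar s)\cup S(\bar s')$ and $S(\bar s)\cap M$ is rough.

We may assume that $\bar s$ and $\bar s'$ are constant on $N$. If $j$ and $j'$ are adjacent, let $M$ be a column for this edge that is contained in $N$. Conversely, suppose that $M$ is given. Only the colors $j$ and $j'$ occur in $M$, so $\infty\notin M$. As $M$ is infinite, it contains the limit point of some column, and hence points of both colors of the corresponding edge. That edge must be $\{j,j'\}$.
\end{proof}

We turn to decidability. The aim is to shrink a $\sK$-sheaf to one with bounded stalks without changing the truth value of a given sentence. For this we need equivalence relations on tuples that have few classes, persist from a stalk to the nearby stalks, and have the back-and-forth property.

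\begin{definition}
Let $B\in\sK$ and $N\geq2$. For $m$-tuples in $B$, write $\bar a\sim_N\bar a'$ if both occur in one qf-indiscernible sequence of length $N$ in $B$. Let $\approx_N$ be the equivalence relation generated by $\sim_N$.
\end{definition}

Tuples related by $\approx_N$ have the same quantifier-free type, and they remain related in every extension of $B$ in $\sK$.

\begin{lemma}\label{lem:approx}
Fix $m$ and $N$.
\begin{enumerate}
\item On $m$-tuples, $\approx_N$ has fewer than $R(m,N)$ classes, and one existential formula defines it in all members of $\sK$.
\item If $\sK$ is tame, there is $N'$ with the following property. Whenever $\bar a\approx_{N'}\bar a'$ are $m$-tuples in $B\in\sK$ and $b\in B$, there is $b'\in B$ with $\bar ab\approx_N\bar a'b'$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Among any $R(m,N)$ distinct tuples, two are related by $\sim_N$. This bounds the number of classes. Applied to every second vertex of a shortest $\sim_N$-path, it shows that such a path has length less than $2R(m,N)$. Since $\sim_N$ is existentially definable, so is $\approx_N$.

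2. Associate with $\bar a$ the set of the $\approx_N$-classes of the tuples $\bar ab$, for $b\in B$. By the first item, there is a formula $\phi(\bar x,\bar x')$ which says that $\bar x$ and $\bar x'$ have the same associated set. It defines an equivalence relation with at most $2^{R(m+1,N)}$ classes. Choose $N'$ larger than this number, and large enough for $\phi$ in Lemma~\ref{lem:finitary}. In a qf-indiscernible sequence of length $N'$, some increasing pair satisfies $\phi$, and so all of them do. Thus $\sim_{N'}$ implies $\phi$, and therefore $\approx_{N'}$ does too.
\end{proof}

A \emph{$q$-ladder of length $r$} in $B$ is a chain $C_0\leq\dots\leq C_r$ of finite subalgebras of $B$ such that, for $i<r$, every quantifier-free type of a $q$-tuple over $C_i$ that is realized in $B$ is realized in $C_{i+1}$. The same then holds for shorter tuples.

\begin{lemma}\label{lem:ladder}
Let $C_0\leq\dots\leq C_r$ be a $q$-ladder in $B\in\sK$, let $m\leq q$, and suppose that $r\geq R(m,N)$. If the $m$-tuples $\bar a$ and $\bar a'$ have the same quantifier-free type over $C_r$, then $\bar a\approx_N\bar a'$ holds in every subalgebra of $B$ containing $C_r$, $\bar a$ and $\bar a'$.
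\end{lemma}
\begin{proof}
For $1\leq i\leq r$, choose $\bar c_i$ in $C_i$ with the same quantifier-free type as $\bar a$ over $C_{i-1}$. Let $\bar c_{i_1},\dots,\bar c_{i_N}$ be a qf-indiscernible subsequence. Its last term has the same quantifier-free type over the earlier terms as $\bar a$ and $\bar a'$ have. Replacing the last term by $\bar a$, or by $\bar a'$, therefore leaves the sequence qf-indiscernible. Hence $\bar a\sim_N\bar c_{i_1}\sim_N\bar a'$.
\end{proof}

The point of the next lemma is that it applies to \emph{every} subalgebra containing a long ladder. This is what allows us to use it at all points of a sheaf at once.

\begin{lemma}\label{lem:saturate}
Suppose that $\sK$ is tame, and fix $m<q$ and $N$. For all sufficiently large $r$, the following holds. If $D\leq B\in\sK$ and $D$ contains a $q$-ladder of length $r+1$ in $B$, then for every $m$-tuple $\bar a$ in $D$ and every $b\in B$ there is $b'\in D$ such that $\bar ab\approx_N\bar ab'$ in $B$.
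\end{lemma}
\begin{proof}
Take $N'$ as in Lemma~\ref{lem:approx}.2, and let $r$ be at least $R(m+1,N)$ and $R(m,N')$. Let $C_0\leq\dots\leq C_{r+1}$ be the ladder. Choose $\bar a_1b_1$ in $C_{r+1}$ with the same quantifier-free type as $\bar ab$ over $C_r$. By Lemma~\ref{lem:ladder},
\[
\bar ab\approx_N\bar a_1b_1 \text{ in } B
\qquad\text{and}\qquad
\bar a_1\approx_{N'}\bar a \text{ in } D.
\]
Now apply Lemma~\ref{lem:approx}.2 to $D$, which belongs to $\sK$. It gives $b'\in D$ with $\bar a_1b_1\approx_N\bar ab'$ in $D$, and hence in $B$.
\end{proof}

\begin{proposition}\label{prop:shrink}
Suppose that $\sK$ is tame. For every $q$ there is $n$ such that every $\sK$-sheaf $\sA$ over a second countable space has a subsheaf $\sD$, with stalks of size at most $n$, for which $\Gamma\sD$ and $\Gamma\sA$ satisfy the same sentences of quantifier rank at most $q$.
\end{proposition}
\begin{proof}
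Put $N_q:=2$. For $m=q-1,\dots,0$, let $N_m$ be the number $N'$ that Lemma~\ref{lem:approx}.2 gives for $m$ and $N_{m+1}$. Choose $r$ large enough in Lemma~\ref{lem:saturate} for all the pairs $m$, $N_{m+1}$ with $m<q$.

1. We construct subsheaves $\sC_0\leq\dots\leq\sC_{r+1}$ whose stalks at each point $x$ form a $q$-ladder in $\sA_x$. Each $\sC_i$ will be generated by finitely many sections defined on open sets. This means that its stalk at $x$ is generated by the values of those sections that are defined at $x$; the union of these stalks is open.

Let $\sC_0$ be generated by one global section. Suppose that $\sC_i$ is generated by $s_1,\dots,s_k$. For each non-empty $J\subseteq\{1,\dots,k\}$ and each quantifier-free type $\tau(\bar x,\bar y)$ with $|\bar x|=|J|$ and $|\bar y|=q$, consider the set of points $x$ at which all $s_j$ with $j\in J$ are defined and
\[
\sA_x\models\exists\bar y\;\tau\big((s_j(x))_{j\in J},\bar y\big).
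\]
By Lemma~\ref{lem:patch}, this set is open, and there are $q$ sections over it that witness the formula at each of its points. Add all these sections to the generators to obtain $\sC_{i+1}$. The ladder condition at $x$ follows by taking for $J$ the set of all $j$ such that $s_j$ is defined at $x$.

The number of generators of $\sC_{i+1}$ is bounded in terms of $k$, $q$ and $\sV$. Hence the stalks of $\sD:=\sC_{r+1}$ have size at most some $n$ that depends only on $q$ and $\sV$.

2. We play the Ehrenfeucht--Fra\"iss\'e game of length $q$ on $\Gamma\sA$ and $\Gamma\sD$. After $m$ rounds, with $\bar s$ chosen in $\Gamma\sA$ and $\bar s'$ in $\Gamma\sD$, the second player maintains the condition
\[
\bar s(x)\approx_{N_m}\bar s'(x)\text{ in }\sA_x,\quad\text{for all }x.
\]
Suppose that the first player chooses $u\in\Gamma\sA$. At each point $x$, Lemma~\ref{lem:approx}.2 gives $b\in\sA_x$ with $\bar s(x)u(x)\approx_{N_{m+1}}\bar s'(x)b$. By Lemma~\ref{lem:saturate}, we may take $b\in\sD_x$. Since $\approx_{N_{m+1}}$ is existentially definable, Lemma~\ref{lem:patch} yields a global section of $\sD$ that maintains the condition. A move in $\Gamma\sD$ is answered in the same way, without the use of Lemma~\ref{lem:saturate}.

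At the end, $\bar s(x)$ and $\bar s'(x)$ have the same quantifier-free type for every $x$. So $\bar s$ and $\bar s'$ satisfy the same equations, and the second player wins.
\end{proof}

The main theorem now follows by putting the two halves together.

\begin{theorem}\label{thm:main}
Let $\sV$ be a locally finite discriminator variety of finite signature, and let $\sK$ be the class of its simple and one-element members.
\begin{enumerate}
\item If $\sK$ is not weakly tame, then $\sV$ is hereditarily undecidable.
\item If $\sK$ is tame, then $\sV$ is decidable if, and only if, its equational theory is decidable. In particular, it is then decidable if it is finitely based.
\end{enumerate}
\end{theorem}
\begin{proof}
1. Combine Lemma~\ref{lem:markers} and Proposition~\ref{prop:undec}.

2. One direction is trivial. Suppose that the equational theory is decidable. Then the first-order theory of $\sV$ is recursively enumerable. By local finiteness we can also compute the free algebra on $n$ generators, and hence list the members of $\sK$ with at most $n$ elements.

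A sentence with a model in $\sV$ has a countable one. By Theorem~\ref{thm:rep} and Proposition~\ref{prop:shrink}, it then holds in $\Gamma\sD$ for some $\sK$-sheaf $\sD$ with bounded stalks over a second countable space. Running the algorithm of Proposition~\ref{prop:rabin} for $n=1,2,\dots$, we see that the sentences with a model in $\sV$ are recursively enumerable as well. Hence $\sV$ is decidable.

Finally, if $\sV$ is finitely based, then its equational theory is decidable, because a false equation fails in a finite member of $\sV$.
\end{proof}

For a quantifier-free formula $\theta(\bar x,\bar y)$, a \emph{$\theta$-chain} is a sequence of tuples such that $\theta(\bar a_i,\bar a_j)$ holds exactly when $i<j$. We call $\sK$ \emph{stable} if, for each such $\theta$, the $\theta$-chains in members of $\sK$ have bounded length. This is the usual notion of stability, restricted to quantifier-free formulas.

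\begin{corollary}\label{cor:stable}
If $\sK$ is stable and weakly tame, then it is tame. Consequently, for stable $\sK$, the variety $\sV$ is decidable if, and only if, its equational theory is decidable and $\sK$ has no markers.
\end{corollary}
\begin{proof}
We first recall why an infinite qf-indiscernible sequence remains so under every reordering. By compactness we may suppose that its index order is dense. If some transposition of adjacent arguments changed the truth value of a quantifier-free formula, we could fix the other arguments and append them to the terms lying between them. This would give an infinite $\theta$-chain for a quantifier-free $\theta$.

Now take two disjoint increasing $k$-tuples of indices. They lie in a countably infinite set of indices, which we reorder with order type $\ZZ$ so that both tuples stay increasing. By weak tameness, the corresponding tuples of terms satisfy the same formulas. Two arbitrary increasing $k$-tuples can be compared with a third that is disjoint from both. So $\sK$ is tame, and the rest follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:markers}.
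\end{proof}

\section{Stalks of bounded arity}\label{sec:arity}
In this short section we show that, for another large family of stalks, stability need not be assumed. We say that $\sK$ has \emph{bounded arity} if there is $s$ such that, in every member of $\sK$, each element generated by a set is generated by at most $s$ elements of that set.

\begin{theorem}\label{thm:arity}
If $\sK$ has bounded arity and is weakly tame, then it is stable. Consequently, for $\sK$ of bounded arity, the variety $\sV$ is decidable if, and only if, its equational theory is decidable and $\sK$ has no markers.
\end{theorem}
\begin{proof}
Suppose that there are arbitrarily long $\theta$-chains of $m$-tuples. By Ramsey's theorem and compactness, some $A\in\sK$ is generated by a qf-indiscernible $\theta$-chain $(\bar a_i)_{i\in\ZZ}$. By weak tameness, this sequence is indiscernible in $A$. For $J\subseteq\ZZ$, let $A_J$ be the subalgebra generated by the $\bar a_j$ with $j\in J$.

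Call $(T,p)$ a \emph{long pair} if $T$ is a non-empty finite interval in $\ZZ$ and $p(\bar y)$ is a quantifier-free formula, with parameters in $A_T$, whose solutions in $A$ include arbitrarily long $\theta$-chains. The \emph{weight} of the pair is the least $e$ such that each solution lies in $A_{T\cup J}$ for some $J\subseteq\ZZ\setminus T$ with $|J|\leq e$. By bounded arity, $e\leq ms$. Since $(\{0\},\bar y=\bar y)$ is a long pair, we may choose a long pair $(T,p)$ of least weight $e$.

Write each solution of $p$ in the form $\tau(\bar a_T,\bar a_J)$, where $\tau$ is a tuple of terms, $|J|\leq e$, and the indices are listed in increasing order. By local finiteness, finitely many $\tau$ suffice. Call two solutions \emph{alike} if they are written with the same $\tau$ and with sets $J_0$, $J_1$ that have equally many elements below $T$.

For every $N$, a long enough $\theta$-chain of solutions contains alike members $\bar b_0$, $\bar b_1$ with $N$ members between them. These $N$ members satisfy
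\[
p'(\bar y):=p(\bar y)\wedge\theta(\bar b_0,\bar y)\wedge\neg\theta(\bar b_1,\bar y).
\]
There are only finitely many possibilities for $\tau$ and for the relative order of $T$, $J_0$ and $J_1$, so one of them occurs for infinitely many $N$. Whether $p'$ has a $\theta$-chain of $N$ solutions is a first-order property of $(\bar a_T,\bar a_{J_0},\bar a_{J_1})$. By indiscernibility in $A$, it depends only on $\tau$ and on this relative order. Hence a single choice of $\bar b_0$ and $\bar b_1$ works for all $N$. If $T'$ is a finite interval containing $T\cup J_0\cup J_1$, then $(T',p')$ is a long pair.

Let $\bar w$ be a solution of $p'$. As it is a solution of $p$, it lies in $A_{T\cup J}$ for some $J\subseteq\ZZ\setminus T$ with $|J|\leq e$. If $J$ did not meet $T'$, then $J_0$ and $J_1$ would be placed in the same way relative to $T\cup J$. Then $\bar b_0$ and $\bar b_1$ would have the same quantifier-free type over $\bar w$, which contradicts $p'(\bar w)$. So $|J\setminus T'|<e$. Thus $(T',p')$ has weight less than $e$, a contradiction.

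The second assertion follows from Theorem~\ref{thm:main}.1 and Corollary~\ref{cor:stable}.
\end{proof}

\begin{remark}\label{rem:gap}
Theorem~\ref{thm:main} leaves undecided only the classes that are weakly tame but not tame. By Corollary~\ref{cor:stable} and Theorem~\ref{thm:arity}, such a class would have to be unstable and of unbounded arity. We know of no example. A proof that none exists would complete the classification of the decidable locally finite discriminator varieties.
\end{remark}

\section{Applications to distributive-lattice-ordered algebras}\label{sec:applications}
We now show that long chains in a modular lattice reduct always produce markers, whatever the other operations are. This yields the classification for distributive-lattice-ordered algebras. We close with some concrete instances of the general results.

\begin{lemma}\label{lem:modular}
Suppose that two terms define a modular lattice structure on the members of $\sV$, and that members of $\sK$ contain arbitrarily long finite chains. Then $\sK$ has markers.
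\end{lemma}
\begin{proof}
Fix $n$. Put $h_0:=1$, and for $1\leq i\leq n$ put
\[
\ell_i:=\beta(2n+h_{i-1}+1),\qquad h_i:=\ell_i+h_{i-1}.
\]
We construct algebras $B_n\geq\dots\geq B_0$ in $\sK$ and pairs $(x_i,y_i)$ in $B_0$, for $1\leq i\leq n$. The algebra $B_i$ will contain a chain of length $h_i$, and $y_i$ will cover $x_i$ in $B_{i-1}$ but not in $B_i$.

Let $B_n$ be any member of $\sK$ with a chain of length $h_n$. Suppose that $B_i$ has been constructed, and that it contains the pairs $(x_j,y_j)$ for $j>i$ and a chain $c_0<\dots<c_{h_i}$. Let $B_{i-1}$ be generated by these pairs and by $c_0,c_{\ell_i+1},\dots,c_{h_i}$. It contains a chain of length $h_{i-1}$ and has at most $\ell_i$ elements. A maximal chain in $B_{i-1}$ from $c_0$ to $c_{\ell_i+1}$ therefore has length less than $\ell_i$. In $B_i$ there is a chain of length $\ell_i+1$ between the same elements. By the Jordan--H\"older theorem for modular lattices, some step of the first chain is not a cover in $B_i$. Let $(x_i,y_i)$ be this step.

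A cover remains a cover in every subalgebra containing it. Thus $y_i$ covers $x_i$ in $B_j$ if, and only if, $j<i$. Let $\psi(x,y,x',y')$ say that $y$ does not cover $x$ and that $y'$ covers $x'$. For $1\leq i,j<n$, the tuple $(x_i,y_i,x_{i+1},y_{i+1})$ of $B_0$ satisfies $\psi$ in $B_j$ exactly when $i=j$.
\end{proof}

\begin{theorem}\label{thm:DL}
Let $\mathcal W$ be a locally finite variety of finite signature in which two terms define a distributive lattice structure. Then $\mathcal W$ is decidable if, and only if, it is a finitely generated discriminator variety.
\end{theorem}
\begin{proof}
Suppose that $\mathcal W$ is decidable. By the theorem of Burris and McKenzie \cite{BM}, see also \cite{MV}, a decidable locally finite congruence-modular variety is the product of an affine variety and a discriminator variety. Since $\mathcal W$ is congruence-distributive, its affine factor is trivial. So $\mathcal W$ is a discriminator variety. By Proposition~\ref{prop:undec} and Lemma~\ref{lem:modular}, the lengths of chains in its simple members have a finite bound $h$. A distributive lattice of height at most $h$ has at most $2^h$ elements. As the signature is finite, there are only finitely many simple members up to isomorphism, and they generate $\mathcal W$.

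The converse is Werner's theorem \cite{Werner}. It also follows from Theorem~\ref{thm:main}.2: by J\'onsson's lemma the simple members are finite, so infinite qf-indiscernible sequences in them are constant.
\end{proof}

{\bf Boolean algebras with operators.}
Theorem~\ref{thm:DL} classifies the decidable locally finite varieties of modal algebras with finitely many modalities, of relation algebras, of finite-dimensional cylindric algebras, and of Heyting algebras with finitely many further operations. Monadic algebras form a locally finite variety that is not finitely generated, so the theorem includes their undecidability \cite{Rubin}. Neither monotonicity nor any other compatibility with the order is required of the additional operations.\\

{\bf Relational structures.}
Any universal class of algebras of finite signature, with a finite bound on the size of its $n$-generated members for each $n$, gives rise to a class $\sK$. One adds the discriminator as a new operation and includes the one-element algebras. This changes neither the subalgebras nor the quantifier-free definable relations. A relation $\rho$ can be treated as the operation that sends $(\bar x,y,z)$ to $y$ if $\rho(\bar x)$ holds and to $z$ otherwise. Every non-empty subset is then a subalgebra, so Theorem~\ref{thm:arity} applies to all universal classes of graphs, tournaments, posets, or uniform hypergraphs.

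The criterion is very sensitive. Graphs without edges form a tame class and give a decidable variety. Graphs with at most one edge give a hereditarily undecidable variety: let $A$ consist of isolated vertices $a_i$, let $B_j$ add one neighbor of $a_j$, and let $\psi(x)$ say that $x$ has a neighbor.\\

{\bf Modules and bilinear forms.}
Equations between terms of unary algebras, or of modules, do not have the order property. So Corollary~\ref{cor:stable} applies to all universal classes of such algebras that satisfy the finiteness condition above. Consider the class of all modules over a finite ring. If the ring is semisimple, then the theory of each module has quantifier elimination, and the variety is decidable. Otherwise some module $M$ has a submodule $M'$ that is not pure. Choose a tuple $\bar a$ in $M'$ and a primitive positive formula $\psi$ that holds of $\bar a$ in $M$ but not in $M'$. Let $A$ be a finite power of $M'$, let $\bar a_i$ be $\bar a$ placed in the $i$th coordinate, and obtain $B_j$ by enlarging the $j$th factor to $M$. These are markers. This agrees with the results of \cite{VW}.

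Theorem~\ref{thm:main} also reaches classes that are unstable and of unbounded arity. For vector spaces over a finite field with an alternating form, let $A$ be totally isotropic with basis $a_0,\dots,a_n$. Let $B_j$ add one vector that is orthogonal to $a_i$ exactly when $i\neq j$, and let $\psi(x)$ say that $x$ lies outside the radical. These are again markers, so the corresponding variety is hereditarily undecidable.

\end{document}
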